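\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\DeclareMathOperator{\Cri}{Cri}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tra}{Tra}

\title[Gaps and the bifurcation set]{Gaps of invariant sets and the bifurcation set of a one-dimensional map}
\author{Claude}
\date{Autonomous unpublished manuscript}

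\begin{document}

\begin{abstract}
Fuhrmann, Gr\"oger and Passeggi determined the structure of the bifurcation set of a transitive non-minimal map of the interval or circle. We give a short proof of their theorem, based on the gaps of invariant sets, which uses only compactness and connectedness.

We also reprove their theorem on piecewise monotone maps, without hyperbolicity and without passing to a map of constant slope. Here the argument gives slightly more: a map with a periodic critical point is always a point of discontinuity of the bifurcation set.
\end{abstract}

\maketitle

\section{Introduction}

When an open set, a \emph{hole}, is removed from the phase space of a dynamical system, one is left with the points whose orbits never fall into it. For one-dimensional maps, the dependence of this surviving set on the hole has been studied since the work of Urba\'nski \cite{Urb}, see for instance \cite{GS}. Fuhrmann, Gr\"oger and Passeggi \cite{FGP} considered all interval holes at once. They introduced the \emph{bifurcation set}, off which the surviving set is locally constant, and showed that its shape reflects the periodic orbits and the critical points of the map. The purpose of this note is to give simpler proofs of their two main results.

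We first recall the setting. Let $\I$ be $[0,1]$, with $\partial\I=\{0,1\}$, or the circle $\T=\mathbb{R}/\mathbb{Z}$, with $\partial\I=\emptyset$. Let $\Delta$ be the set of pairs $(a,b)$ of distinct points of $\I\setminus\partial\I$, where $a<b$ is required if $\I=[0,1]$. It carries the metric of $\I\times\I$, and $\Delta_0$ denotes the diagonal of $\I\times\I$. We identify $(a,b)\in\Delta$ with the positively oriented open interval from $a$ to $b$. For a continuous map $f\colon\I\to\I$, write $\Ocal(x)=\{f^n(x):n\geq0\}$. The \emph{bifurcation set} is $\Bcal_f=\Lcal_f\cup\Rcal_f$, where
\begin{align*}
 \Lcal_f&=\{(a,b)\in\Delta:\Ocal(a)\cap(a,b)=\emptyset\},\\
 \Rcal_f&=\{(a,b)\in\Delta:\Ocal(b)\cap(a,b)=\emptyset\}.
\end{align*}
A point is \emph{transitive} if its orbit is dense, and $\Tra(f)$ is the set of such points. The map $f$ is \emph{transitive} if $\Tra(f)\neq\emptyset$ and \emph{minimal} if $\Tra(f)=\I$.

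Let $\Hcal$ and $\Vcal$ be the families of maximal non-trivial horizontal and vertical segments in $\Bcal_f$. The set $\Dcal$ of \emph{double points} consists of the points lying on a member of each family. A \emph{corner point} is an endpoint of a member of each family. A corner point $(a,b)$ is a \emph{step}, with \emph{links} $a$ and $b$, if some member of $\Hcal$ has second coordinate $a$ and some member of $\Vcal$ has first coordinate $b$. A \emph{stair} is a class of steps under the equivalence relation generated by sharing a link. Its \emph{length} is the number of its links.

The structure theorem of \cite{FGP} reads as follows. We prove it in Sections~\ref{s.gaps} and~\ref{s.A}.

\begin{mainthm}\label{t.A}
Let $f\colon\I\to\I$ be continuous, transitive and not minimal. Then $\Bcal_f$ is closed in $\Delta$ and has the following properties.
\begin{enumerate}
 \item\label{A1} It is non-empty and has empty interior.
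 \item\label{A2} It is the union of the members of $\Hcal$ and $\Vcal$, and each of these accumulates at $\Delta_0$.
 \item\label{A3} The set $\Dcal$ is closed and totally disconnected.
 \item\label{A4} The endpoints of the members of $\Hcal$ and $\Vcal$ belong to $\Dcal$.
 \item\label{A5} It is path-connected.
 \item\label{A6} If continuous maps $f_n$ converge uniformly to $f$, then $\Bcal_f$ contains every accumulation point of $(\Bcal_{f_n})$ in the Hausdorff metric.
 \item\label{A7} Stairs correspond bijectively to periodic orbits with at least two points outside $\partial\I$, and these points are the links of the stair. So, apart from the at most two periodic orbits which meet $\partial\I$ and their stairs, the orbits of minimal period $p\geq2$ correspond bijectively to the stairs of length $p$.
\end{enumerate}
\end{mainthm}

Point \eqref{A7} is stated in the form in which it is proved in \cite[Proposition~3.9 and Corollary~3.10]{FGP}.\footnote{Numbers refer to the arXiv version of March 2019.} The introduction of \cite{FGP} words it more briefly, without the provisos on fixed points and on $\partial\I$. Remark~\ref{r.examples} shows that both are needed.

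The proof in \cite{FGP}, which is the only one we know of, has three substantial ingredients. We replace each of them.
\begin{itemize}
 \item Point \eqref{A3} is obtained there from zero-dimensionality and Baire's theorem. Here it follows from the inclusion $\Dcal\ssq(\I\setminus\Tra(f))^2$.
 \item Point \eqref{A5} is obtained there from \eqref{A7}, by joining neighbouring steps, then different stairs, then arbitrary points to stairs. Here it follows from one finite cover of an interval by short gaps, and stairs play no role.
 \item The density of periodic points is quoted there from \cite{Sha} for the interval and from \cite{AK,CM} for the circle. Here it has a two-paragraph proof which covers both spaces.
\end{itemize}
For the remaining points we keep the ideas of \cite{FGP} and shorten their execution by treating $\Lcal_f$ and $\Rcal_f$ separately.

The second result concerns \emph{piecewise monotone} maps, that is, maps which are monotone on each of finitely many intervals covering $\I$. Let $\Per(f)$ be the set of periodic points and $\Cri(f)$ the set of \emph{critical} points, those with no neighbourhood on which $f$ is monotone. A point is \emph{preperiodic} if its orbit is finite. A step $(a,b)$ is \emph{isolated from below} if it has a neighbourhood containing no point of $\Bcal_f$ with both coordinates in the interval $(a,b)$. Continuity of $g\mapsto\Bcal_g$ refers to the uniform metric on continuous self-maps of $\I$ and the Hausdorff metric on non-empty closed subsets of $\Delta$.

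\begin{mainthm}\label{t.B}
Let $f\colon\I\to\I$ be continuous, transitive, not minimal and piecewise monotone.
\begin{enumerate}
 \item\label{B1} If $\Per(f)\cap\Cri(f)=\emptyset$, then all steps are isolated from below. If $\Cri(f)\ssq\Tra(f)$, then $g\mapsto\Bcal_g$ is continuous at $f$, and $\Bcal_f$ is the closure in $\Delta$ of the union of those members of $\Hcal$ and $\Vcal$ whose constant coordinate is preperiodic.
 \item\label{B2} If $\Per(f)\cap\Cri(f)\neq\emptyset$, then $g\mapsto\Bcal_g$ is discontinuous at $f$.
\end{enumerate}
\end{mainthm}

In \cite[Theorem~B]{FGP}, the conclusion of \eqref{B2} is an alternative: discontinuity, or a step which is not isolated from below. The proof there conjugates $f$ to a map of constant slope \cite{Par,AM}, uses positivity of the entropy to obtain expansion, and then argues by shadowing and by cases on the critical steps. Our proof, in Section~\ref{s.B}, works directly with transitivity. We do not revisit the application to tent maps in \cite[Theorem~C]{FGP}.

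\section{Invariant sets and their gaps}\label{s.gaps}

From now on, $f$ is continuous, transitive and not minimal. On the circle, intervals are proper arcs, and inequalities refer to the positive orientation of an interval containing the points in question.

A set $K$ is \emph{invariant} if it is closed and $f(K)\ssq K$. An example is $K(x):=\overline{\Ocal(x)}$. As $\I$ has no isolated points, $x$ is transitive if and only if $f(x)$ is, so $\Tra(f)$ is dense. An invariant set other than $\I$ contains no transitive point and therefore has empty interior.

A \emph{gap} of $K$ is an interval $(u,v)\in\Delta$ with $u,v\in K$ and $(u,v)\cap K=\emptyset$. The orbits of $u$ and $v$ stay in $K$, so
\begin{equation}\label{e.gap}
 \text{every gap of an invariant set belongs to }\Lcal_f\cap\Rcal_f.
\end{equation}
In other words, gaps are nice intervals in the terminology going back to \cite{Mar}.

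The next statement is classical \cite{Sha,AK,CM}, see also \cite{DSS}. The first paragraph of its proof is Kinoshita's theorem \cite{Kin}. The passage to a gap of two orbit closures is also used by Kwietniak and Wierzbowski \cite{KW}, who then distinguish two cases and construct covering intervals. We replace that part by a look at one boundary point.

\begin{prop}\label{p.dense}
The periodic points of $f$ are dense.
\end{prop}

\begin{proof}
Suppose that the closure of an open interval $U$ consists of transitive points. By compactness, there is $N$ such that each point of $\overline U$ visits $U$ at one of the times $1,\dots,N$. The compact set $\overline U\cup f(\overline U)\cup\dots\cup f^N(\overline U)$ then contains a dense orbit and equals $\I$. But it consists of transitive points, and $f$ is not minimal. Hence the non-transitive points are dense.

It thus suffices to find a periodic point in $[p,q]$ whenever $(p,q)\in\Delta$ and $p,q$ are not transitive. A transitive point $x\in(p,q)$ lies in a gap $J\ssq(p,q)$ of the invariant set $K=K(p)\cup K(q)$. Choose first $m>0$ and then $n>m$ such that $x$ belongs to the open set
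\[
 W=\{t\in J: f^m(t),f^n(t)\in J\text{ and }t<f^n(t)<f^m(t)\}.
\]
As $\I$ is connected, $W$ has a boundary point $w\notin W$. By continuity,
\[
 w\leq f^n(w)\leq f^m(w)\quad\text{in }\overline J.
\]
If both inequalities were strict, $f^n(w)$ would lie in $J$ and hence outside $K$. By invariance, its predecessors $w$ and $f^m(w)$ would lie outside $K$ and hence in $J$, giving $w\in W$. So one of the inequalities is an equality, and $w$ or $f^m(w)$ is periodic.
\end{proof}

\section{Proof of Theorem \ref{t.A}}\label{s.A}

Statements about $\Lcal_f$ and vertical segments have mirror images concerning $\Rcal_f$ and horizontal segments. We prove only one of each pair.

\subsection{Segments, double points and stairs}

Let $C(\I)$ be the space of continuous self-maps of $\I$.

\begin{lemma}\label{l.closed}
The sets $\{(g,x):x\in\Lcal_g\}$ and $\{(g,x):x\in\Rcal_g\}$ are closed in $C(\I)\times\Delta$.
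\end{lemma}

\begin{proof}
For each $n$, the condition $g^n(a)\in(a,b)$ is open in $(g,a,b)$.
\end{proof}

Hence $\Lcal_f$, $\Rcal_f$ and $\Bcal_f$ are closed, and point \eqref{A6} holds. Next, denote the vertical fibres of $\Lcal_f$ and the horizontal fibres of $\Rcal_f$ by
\[
 V(a)=\Lcal_f\cap(\{a\}\times\I),\qquad H(b)=\Rcal_f\cap(\I\times\{b\}).
\]
Thus $(a,b)\in V(a)$ means that the interval $(a,b)$ misses $K(a)$, and $(a,b)\in H(b)$ means that it misses $K(b)$.

\begin{lemma}\label{l.segments}
The members of $\Vcal$ are the non-empty sets $V(a)$. Each accumulates at $(a,a)$, and $(a,b)$ is an endpoint of $V(a)$ if and only if it is a gap of $K(a)$. The same holds for $\Hcal$, $H(b)$ and $K(b)$.
\end{lemma}

\begin{proof}
On a non-trivial vertical segment in $\Bcal_f$, the points with transitive second coordinate are dense. They are not in $\Rcal_f$, so they are in $\Lcal_f$. As $\Lcal_f$ is closed, the segment lies in some $V(a)$. Conversely, let $(a,b)\in V(a)$. Then $(a,b')\in V(a)$ for all $b'\in(a,b)$, so $V(a)$ is a segment accumulating at $(a,a)$. It continues beyond $(a,b)$ exactly when $b\notin K(a)$.
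\end{proof}

This proves \eqref{A2} and shows that $\Dcal=\Lcal_f\cap\Rcal_f$. Point \eqref{A4} now follows from \eqref{e.gap}. The set $\Dcal$ is closed and lies in $(\I\setminus\Tra(f))^2$. Since $\I\setminus\Tra(f)$ contains no interval, this product is totally disconnected, which gives \eqref{A3}. Finally, $\Bcal_f$ misses the dense set $\Tra(f)^2$, and $V(z)\neq\emptyset$ for every periodic $z\notin\partial\I$. This gives \eqref{A1}.

\begin{prop}\label{p.steps}
The steps are exactly the gaps of periodic orbits.
\end{prop}

\begin{proof}
By Lemma~\ref{l.segments}, $(a,b)$ is a corner point if and only if it is a gap of both $K(a)$ and $K(b)$. It is a step if and only if, in addition, $H(a)$ and $V(b)$ are non-empty, that is, $a$ is isolated in $K(a)$ and $b$ is isolated in $K(b)$. A gap of a periodic orbit satisfies these conditions. Conversely, if they hold, then $b\in K(a)$ and $a\in K(b)$, so $K(a)=K(b)$. An isolated point of an orbit closure lies on the orbit. Hence the distinct points $a$ and $b$ are iterates of each other, and $K(a)$ is a periodic orbit.
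\end{proof}

The gaps of a periodic orbit are the intervals between its consecutive points in $\I\setminus\partial\I$. Consecutive gaps share a link, whereas different periodic orbits are disjoint. This proves \eqref{A7}.

\subsection{Path-connectedness}

For a double point $(u,v)$, the \emph{hook} $V(u)\cup H(v)$ is a path-connected subset of $\Bcal_f$. Overlapping holes have crossing segments:
\begin{equation}\label{e.cross}
 \begin{gathered}
 \text{if }(u,v)\in\Rcal_f,\ (a,b)\in\Lcal_f\text{ and }u<a<v<b,\\
 \text{then }(a,v)\in H(v)\cap V(a).
 \end{gathered}
\end{equation}
Indeed, $(a,v)$ is a subinterval of both holes. We now obtain point \eqref{A5}.

\begin{prop}
The set $\Bcal_f$ is path-connected.
\end{prop}

\begin{proof}
Let $x_1,x_2\in\Bcal_f$, and pick $z_i$ with $x_i\in V(z_i)\cup H(z_i)$. Let $A\ssq\I\setminus\partial\I$ be a compact interval containing $z_1$ and $z_2$. Fix $\eps\in(0,1/2)$ smaller than the lengths of the holes $x_1$ and $x_2$.

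Each $z\in A$ lies in a gap of length less than $\eps$ of some invariant set. To see this, take the union of two periodic orbits which avoid $z$ and pass close to it, one on either side (Proposition~\ref{p.dense}). Choose a minimal finite cover of $A$ by such gaps. By \eqref{e.gap}, its members are double points. No member contains another, so two members which intersect overlap as in \eqref{e.cross}, and their hooks meet. As $A$ is connected, any two members are joined by a chain of successively intersecting members. Hence the union $\Gamma$ of their hooks is path-connected.

Suppose $x_i=(z_i,b)\in V(z_i)$, and let $(u,v)$ be a member of the cover containing $z_i$. The choice of $\eps$ gives $u<z_i<v<b$, so $V(z_i)$ meets $\Gamma$ by \eqref{e.cross}. The case $x_i\in H(z_i)$ is symmetric. Thus both $x_1$ and $x_2$ are joined to $\Gamma$ within $\Bcal_f$.
\end{proof}

The proof of Theorem~\ref{t.A} is complete.

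\begin{rem}\label{r.examples}
Neither proviso in \eqref{A7} can be dropped. The Markov map given by $x+1/3$ on $[0,2/3]$ and by $3-3x$ on $[2/3,1]$ is transitive, and its orbit $\{0,1/3,2/3,1\}$ of period $4$ has a stair of length $2$.

Fixed points have no stairs, and it is well known that a transitive map may have infinitely many of them (compare \cite[Chapter~2]{Rue}). For example, let $F\colon\mathbb{R}\to\mathbb{R}$ satisfy $F(x+1)=F(x)+1$ and interpolate linearly between the values $0,2,-1,1$ at $0,2/7,5/7,1$. Its slopes are $\pm7$, so the images of any interval grow until they contain some $[n,n+1]$, and then exhaust $\mathbb{R}$. Hence $F$ extends to a transitive map of the compact interval $[-\infty,\infty]$ which fixes every integer.
\end{rem}

\section{Proof of Theorem \ref{t.B}}\label{s.B}

In this section, $f$ is also piecewise monotone. It is not constant on any interval, since a dense orbit would visit that interval twice and be finite. So $f$ maps a small one-sided neighbourhood of any point homeomorphically onto a one-sided neighbourhood of its image. The critical points are the finitely many local extrema in $\I\setminus\partial\I$.

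\subsection{Periodic orbits and critical points}

The following standard observation takes the place of expansion.

\begin{lemma}\label{l.repel}
If $f^k(c)=c$ and $f^k$ is increasing on a right neighbourhood of $c$, then $f^k(t)>t$ for all $t>c$ close to $c$. The mirror statement holds on the left.
\end{lemma}

\begin{proof}
Otherwise $f^k([c,t])\ssq[c,t]$ for some $t>c$ arbitrarily close to $c$. The set $\bigcup_{j<k}f^j([c,t])$ is then invariant and has interior points, so it equals $\I$. This is impossible for $t$ close to $c$, as the set then lies in a small neighbourhood of the finite set $\Ocal(c)$.
\end{proof}

The first assertion of Theorem~\ref{t.B}\,\eqref{B1} follows as in \cite[Lemma~4.1]{FGP}. Let $(a,b)$ be a gap of an orbit of period $p$ without critical points. Then $f^{2p}$ is increasing near $a$ and near $b$. If $a',b'\in(a,b)$ are close to $a$ and $b$ respectively, Lemma~\ref{l.repel} shows that $f^{2p}(a')$ and $f^{2p}(b')$ lie in $(a',b')$. So $(a',b')\notin\Bcal_f$, and by Proposition~\ref{p.steps} all steps are isolated from below when $\Per(f)\cap\Cri(f)=\emptyset$.

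We turn to Theorem~\ref{t.B}\,\eqref{B2}. The perturbation is of the kind used in \cite[Lemma~4.8]{FGP}. We test it at a hole with one transitive endpoint instead of at a step, and this removes the case distinction.

\begin{prop}
If some critical point $c$ is periodic, then $g\mapsto\Bcal_g$ is discontinuous at $f$.
\end{prop}

\begin{proof}
Let $p$ be the minimal period of $c$. The map $f^p$ sends both sides of $c$ monotonically to the same side of $c$, say the right one. By Lemma~\ref{l.repel}, $f^p(t)\geq t$ for all $t$ near $c$. Choose a transitive point $b$ with $(c,b)\in V(c)$, so that $(c,b)\in\Lcal_f\setminus\Rcal_f$. Let $N$ be an open interval around $c$ whose closure avoids $\partial\I$, $b$, the rest of $\Ocal(c)$, and one further periodic orbit $Q\not\ssq\partial\I$. For $k\geq2$, put
\[
 h_k(t)=t+\tfrac1k\operatorname{dist}(t,\I\setminus N),\qquad g_k=h_k\circ f.
\]
Then $g_k\to f$ uniformly, and $\Bcal_{g_k}\neq\emptyset$ since $Q$ is a periodic orbit of $g_k$.

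For $t$ in a neighbourhood of $c$ independent of $k$, we have $f^j(t)\notin N$ for $0<j<p$ and $t\leq f^p(t)\in N$. Hence $g_k^p(t)=h_k(f^p(t))$ lies in $N$, strictly to the right of $t$. So a fixed neighbourhood of $(c,b)$ misses every $\Lcal_{g_k}$. By Lemma~\ref{l.closed}, a fixed neighbourhood of $(c,b)$ also misses $\Rcal_{g_k}$ for all large $k$. As $(c,b)\in\Bcal_f$, the sets $\Bcal_{g_k}$ do not converge to $\Bcal_f$.
\end{proof}

\subsection{Transitive critical points}

For the rest of the paper, assume $\Cri(f)\ssq\Tra(f)$.

\begin{lemma}\label{l.ends}
The points of $\partial\I$ are transitive.
\end{lemma}

\begin{proof}
Let $\I=[0,1]$, and let $E$ be the set of non-transitive endpoints. A preimage of a point of $E$ is a non-transitive extremum of $f$, so $f^{-1}(E)\ssq E$. Since $f$ is onto, it permutes $E$. If, say, $0\in E$, then $f^{-2}(0)=\{0\}$. By Lemma~\ref{l.repel}, $f^2$ therefore maps $[\eta,1]$ into itself for all small $\eta>0$. A transitive point $x$ and its image lie in such an interval, and then so does $\Ocal(x)$, which is absurd.
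\end{proof}

We use the following form of the intermediate value theorem, see \cite{BGMY}. Let $g$ be continuous, and let $J_0,\dots,J_n$ be compact intervals with $J_n=J_m$ for some $m<n$. Suppose that $J_{i+1}\ssq g(J_i)\neq\T$ for all $i<n$. Then some point of $J_0$ has a finite $g$-orbit contained in $J_0\cup\dots\cup J_n$. Indeed, pulling $J_n$ back along the chain yields a subinterval of $J_m$ which $g^{n-m}$ maps onto $J_m$. This subinterval contains a periodic point, and we pull that point back to $J_0$.

The next proof builds an isolating neighbourhood, in the spirit of \cite{Con}, out of finitely many pieces of transitive orbits.

\begin{lemma}\label{l.persist}
Let $K\neq\I$ be non-empty and invariant, and let $\eps>0$. For every $g$ sufficiently close to $f$, there is a finite set $P$ with $g(P)\ssq P$ whose Hausdorff distance to $K$ is less than $\eps$.
\end{lemma}

\begin{proof}
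Take an open interval $G$ which misses $K$ and has transitive endpoints. Choose a finite set $Z\ssq\Tra(f)$ containing $\Cri(f)\cup\partial\I\cup\partial G$, such that the components of $\I\setminus Z$ have length less than $\eps$ and images of diameter less than $1/4$. For each $z\in Z$, pick $k\geq1$ with $f^k(z)\in G$. Set $G_k=G$ and choose, going backwards, relatively open intervals $G_j\ni f^j(z)$ with $f(\overline{G_j})\ssq G_{j+1}$ for $0\leq j<k$. Let $U$ be the union of all these intervals, for all $z\in Z$. Then
\[
 Z\ssq U,\qquad U\cap K=\emptyset,\qquad f(\partial U)\ssq U.
\]
The second property holds since every point of $U$ eventually enters $G$. The third holds since $\partial G\ssq U$, so that each point of $\partial U$ lies in some $\overline{G_j}$ with $j<k$.

Let $\Jcal$ be the finite family of those components of $\I\setminus U$ which meet $K$. Each $J\in\Jcal$ is a compact interval of length less than $\eps$ on which $f$ is monotone. The interval $f(J)$ meets $K$ and has its endpoints in $U$, so its interior contains some $\sigma(J)\in\Jcal$. For all $g$ close to $f$, we therefore have $\sigma(J)\ssq g(J)\neq\T$ for every $J\in\Jcal$. The sequence $J,\sigma(J),\sigma^2(J),\dots$ repeats, so each $J$ contains a point with a finite $g$-orbit in $\bigcup\Jcal$. Let $P$ be the union of one such orbit for each $J$. Both $P$ and $K$ lie in $\bigcup\Jcal$ and meet every member of $\Jcal$, which proves the lemma.
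\end{proof}

It remains to deduce the second assertion of Theorem~\ref{t.B}\,\eqref{B1}.

\begin{prop}
The members of $\Hcal$ and $\Vcal$ with preperiodic constant coordinate have dense union in $\Bcal_f$, and $g\mapsto\Bcal_g$ is continuous at $f$.
\end{prop}

\begin{proof}
Let $(a,b)\in\Lcal_f$ and let $\eps$ be small. For $g$ close to $f$, apply Lemma~\ref{l.persist} to $K(a)$. The resulting set $P$ meets $(a-\eps,a+\eps)$ and misses $[a+\eps,b-\eps]$. As in \cite[Lemma~4.3]{FGP}, let $a'$ be its last point in $(a-\eps,a+\eps)$. Then $(a',b-\eps)\in\Lcal_g$, and $a'$ has a finite $g$-orbit. The mirror statement holds for $\Rcal_f$. Taking $g=f$ proves the first claim. Since $\Bcal_f$ is totally bounded, it also follows that any given $\eps$-neighbourhood of $\Bcal_g$ contains $\Bcal_f$ once $g$ is close to $f$.

For the opposite inclusion, by compactness of $\I\times\I$ and symmetry, it suffices to show the following: if $g_k\to f$ and points of $\Lcal_{g_k}$ converge to $(a,b)\in\I\times\I$, then $(a,b)$ lies in the closure of $\Bcal_f$ in $\I\times\I$. If $a=b$, this holds because $V(z)$ accumulates at $(z,z)$ for the dense set of periodic points $z\notin\partial\I$. If $a\neq b$, the $f$-orbit of $a$ misses the open interval from $a$ to $b$, as in Lemma~\ref{l.closed}. So $a$ is not transitive, and $a\notin\partial\I$ by Lemma~\ref{l.ends}. Hence $(a,b)$ lies in the closure of $V(a)$.
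\end{proof}

\begin{thebibliography}{99}

\bibitem{Urb}
M.~Urba\'nski.
On Hausdorff dimension of invariant sets for expanding maps of a circle.
\emph{Ergodic Theory Dynam. Systems}, 6:295--309, 1986.

\bibitem{GS}
P.~Glendinning and N.~Sidorov.
The doubling map with asymmetrical holes.
\emph{Ergodic Theory Dynam. Systems}, 35(4):1208--1228, 2015.

\bibitem{FGP}
G.~Fuhrmann, M.~Gr\"oger, and A.~Passeggi.
The bifurcation set as a topological invariant for one-dimensional dynamics.
\emph{Nonlinearity}, 34(3):1366, 2021. arXiv:1903.05172.

\bibitem{Sha}
A.N.~Sharkovsky.
Fixed points and the center of a continuous mapping of the line into itself (Ukrainian).
\emph{Dopovidi Akad. Nauk Ukra\"in. RSR}, 7:865--868, 1964.

\bibitem{AK}
J.~Auslander and Y.~Katznelson.
Continuous maps of the circle without periodic points.
\emph{Israel J. Math.}, 32(4):375--381, 1979.

\bibitem{CM}
E.M.~Coven and I.~Mulvey.
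Transitivity and the centre for maps of the circle.
\emph{Ergodic Theory Dynam. Systems}, 6(1):1--8, 1986.

\bibitem{Par}
W.~Parry.
Symbolic dynamics and transformations of the unit interval.
\emph{Trans. Amer. Math. Soc.}, 122(2):368--378, 1966.

\bibitem{AM}
L.~Alsed\`a and M.~Misiurewicz.
Semiconjugacy to a map of a constant slope.
\emph{Discrete Contin. Dyn. Syst. Ser. B}, 20(10):3403--3413, 2015.

\bibitem{Mar}
M.~Martens.
Distortion results and invariant Cantor sets of unimodal maps.
\emph{Ergodic Theory Dynam. Systems}, 14(2):331--349, 1994.

\bibitem{DSS}
M.~Dirb\'ak, \v{L}.~Snoha, and V.~\v{S}pitalsk\'y.
Minimality, transitivity, mixing and topological entropy on spaces with a free interval.
\emph{Ergodic Theory Dynam. Systems}, 33(6):1786--1812, 2013.

\bibitem{Kin}
S.~Kinoshita.
On orbits of homeomorphisms.
\emph{Colloq. Math.}, 6:49--53, 1958.

\bibitem{KW}
D.~Kwietniak and F.~Wierzbowski.
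On mixing and dense periodicity on spaces with a free arc.
arXiv:2510.15073, 2025.

\bibitem{Rue}
S.~Ruette.
\emph{Chaos on the interval}.
Amer. Math. Soc., 2017. arXiv:1504.03001.

\bibitem{BGMY}
L.~Block, J.~Guckenheimer, M.~Misiurewicz, and L.-S.~Young.
Periodic points and topological entropy of one-dimensional maps.
In \emph{Global theory of dynamical systems}, Lecture Notes in Math. 819, pages 18--34. Springer, 1980.

\bibitem{Con}
C.~Conley.
\emph{Isolated invariant sets and the Morse index}.
CBMS Regional Conf. Ser. in Math. 38. Amer. Math. Soc., 1978.

\end{thebibliography}

\end{document}
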